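\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Stability of Waves in Nonlocally Coupled Noisy Oscillators\\ Far from Onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamin-Feir condition for a dense array of noisy phase oscillators with
nonlocal sine coupling is obtained exactly at every noise strength $D$ below the
critical value $D_c$. It reads $R^2\ge 1-D/D_c$, where $R$ is the order parameter.
We prove that this condition is always necessary for the linear stability of the
uniform oscillation, and that it is sufficient for phase lags up to $\pi/4$, for
$D\ge 3D_c/4$, and for weak noise. Consequences for traveling waves are derived.
\end{abstract}

Noise gives a medium of phase oscillators a variable that the individual
oscillators lack, namely the local degree of coherence. Through this variable it
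can destabilize waves long before it extinguishes the oscillation. Shiogai and
Kuramoto~\cite{SK} found this effect by reducing a nonlinear Fokker-Planck equation
to the complex Ginzburg-Landau equation. For sine coupling with phase lag $\alpha$
they obtained the stability condition $\tan^2\alpha<2$, which refers to the
immediate vicinity of the Hopf point. Away from that point, Kawamura, Nakao and
Kuramoto~\cite{KNK} expressed the phase diffusion coefficient through an adjoint
null function and determined its sign numerically (see also Ref.~\cite{KNAKK}).
The Ott-Antonsen closure~\cite{OA}, which makes the analogous problem with
distributed frequencies tractable~\cite{K14}, does not hold under white noise. On
the rigorous side, the uniform oscillation is known to exist uniquely for every
$\alpha$~\cite{V}, and for $\alpha=0$ it is known to be stable against uniform
perturbations~\cite{BGP}. In this article we treat the spatial stability problem
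without any reduction or closure.

Consider the oscillator continuum of Ref.~\cite{SK} with sine coupling,
\begin{equation}
\dot\phi(x,t)=\omega-\int_{-\infty}^{\infty}dx'\,G(x-x')
\sin\bigl(\phi(x,t)-\phi(x',t)+\alpha\bigr)+\xi(x,t).
\end{equation}
Here $|\alpha|<\pi/2$, and $\xi$ is white Gaussian noise of intensity $2D$, acting
independently on each oscillator. The coupling radius is the unit of length, so
that $G(x)=e^{-|x|}/2$. Everything below concerns the mean-field equation for the
phase density $f(\psi,x,t)$,
\begin{equation}\label{FP}
\frac{\partial f}{\partial t}=-\frac{\partial}{\partial\psi}\Bigl[\Bigl\{\omega-
\int dx'\,G(x-x')\int_0^{2\pi}d\psi'\sin(\psi-\psi'+\alpha)f(\psi',x',t)\Bigr\}f\Bigr]
+D\frac{\partial^2f}{\partial\psi^2}.
\end{equation}
By reflection we may take $\alpha\ge0$. For each $0<D<D_c=(\cos\alpha)/2$,
Eq.~(\ref{FP}) has exactly one nonconstant solution of the form $f(\psi-\Omega t)$,
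up to a phase shift~\cite{V}. This is the uniform oscillation, and
$R=|\int e^{i\psi}f\,d\psi|$ is its order parameter. We call a state \emph{stable}
if, for every perturbation wavenumber $q$, all eigenvalues of the linearized equation
have negative real part, apart from a simple zero eigenvalue at $q=0$ due to the
phase shift. The central condition is
\begin{equation}\label{crit}
R^2\ \ge\ 1-D/D_c .
\end{equation}
We shall prove the following four statements, in this order.

\begin{itemize}
\item[(I)] For all $\alpha$ and $0<D<D_c$, the phase mode has the growth rate
$-\nu q^2+O(q^4)$ with
\begin{equation}\label{nu}
\nu=\frac{D-D_c(1-R^2)}{R^2J},
\end{equation}
where $J>0$ is given in Eq.~(\ref{J}). If Eq.~(\ref{crit}) fails, there is a positive
eigenvalue whenever $0<q^2<q_c^2\equiv2[(1-R^2)D_c/D-1]$, and zero is an eigenvalue
only at $q=0,\pm q_c$.

\item[(II)] For each $a\equiv D_c/D>1$ there is an angle
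$\alpha_B(a)\in(\pi/4,\pi/2)$ such that Eq.~(\ref{crit}) holds exactly when
$\alpha\le\alpha_B(a)$. It satisfies
\begin{equation}\label{ends}
\tan^2\alpha_B=2-\frac3{11}(a-1)+O\bigl((a-1)^2\bigr)\quad(a\to1),\qquad
\cos^2\alpha_B\sim\frac{3\ln a}{8a}\quad(a\to\infty).
\end{equation}

\item[(III)] The uniform oscillation is stable in each of the following cases:
(a) $\alpha\le\pi/4$ and $0<D<D_c$;
(b) $3D_c/4\le D<D_c$ and Eq.~(\ref{crit}) holds;
(c) $\alpha$ is arbitrary and $D$ is below some $D_0(\alpha)>0$.

\item[(IV)] In these cases, if the inequality (\ref{crit}) is strict, all plane waves of
sufficiently small wavenumber $k$ are stable. If Eq.~(\ref{crit}) fails, they are
unstable. For $\alpha=0$ and any $k$, the plane wave, with order parameter $R_k$, is
stable if and only if
\begin{equation}\label{eck}
k^2\le1-(1-R_k^2)D_c/D .
\end{equation}
\end{itemize}

We begin with the uniform oscillation itself. Measure time in units of $1/D$, pass
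to the frame rotating at frequency $\Omega$, and put $\mu=(\omega-\Omega)/D$. The
moments $z_n=\int e^{-in\psi}f\,d\psi$ obey
\begin{equation}\label{mom}
\dot z_n=n\bigl[-(n+i\mu)z_n+Hz_{n-1}-\bar Hz_{n+1}\bigr],\qquad
H=\frac{e^{i\alpha}}{2D}\,G*z_1,\qquad z_0=1 .
\end{equation}
For constant $H=h>0$ the stationary solution is
$z_n=I_{n+i\mu}(2h)/I_{i\mu}(2h)$~\cite{V}. Put $s=h^2$ and define
\[
\kappa(p)=\frac{hI_{p-1}(2h)}{I_p(2h)},\qquad c(p)=\frac{hI_{p+1}(2h)}{I_p(2h)},\qquad
\Lambda(p)=\kappa+c=h\,\partial_h\ln I_p(2h).
\]
A prime denotes $\partial/\partial p$, and a subscript $n$ denotes the value at
$p_n=n+i\mu$. We write
\[
\kappa_n=a_n+ib_n=|\kappa_n|e^{i\theta_n},\qquad C_n=\Re c_n=a_n-n,\qquad
\delta_n=\Lambda_{n+1}-\Lambda_n,\qquad u_n=\Re\delta_n .
\]
The Bessel recurrences give $\kappa_n-c_n=p_n$ and $c_n\kappa_{n+1}=s$, so that
$\arg c_n=-\theta_{n+1}$ and
\begin{gather}
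1+\delta_n=2(\kappa_{n+1}-\kappa_n),\qquad 1-\delta_n=2(c_n-c_{n+1}),\label{id1}\\
2s\,\partial_s\kappa_n=\kappa_n(1-\delta_{n-1})=c_n(1+\delta_n)
=2s(1-\kappa_n/\kappa_{n+1}).\label{id2}
\end{gather}
Self-consistency means $\kappa_1=e^{i\alpha}/2D$. Thus $a_1=a$, $\theta_1=\alpha$,
$R^2=s/|\kappa_1|^2$ and $c_0=R^2\bar\kappa_1$. From Eq.~(\ref{id1}),
\begin{equation}\label{u0}
u_0=2a(1-R^2)-1 ,
\end{equation}
so that Eq.~(\ref{crit}) is the condition $u_0\le1$.

Several signs can be read off from the product formula~\cite[Eq.~10.31.3]{DLMF},
which is also used in Ref.~\cite{V}. For real $n>-1$,
\[
|I_{n+i\mu}(2h)|^2=\sum_{j\ge0}W_j,\qquad
W_j=\frac{(2n+j+1)_j\,s^{n+j}}{j!\,|\Gamma(n+j+1+i\mu)|^2}>0 .
\]
Regard $N=n+j$ as a random variable with weights $W_j$. Differentiating in $s$, and
integrating the imaginary part of Bessel's equation multiplied by $\bar I_p$, we find
respectively
\begin{equation}\label{prob}
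\Re\Lambda_n=\av{N}\quad(n>-1),\qquad \Im\Lambda_n=n\mu\av{1/N}\quad(n>0).
\end{equation}
In particular $\Re c>0$ for $\Re p>-1$, and $\mu$ has the sign of $\alpha$. The operators
$s\partial_s$ and $\partial_\mu$ act on an average by taking its covariance with $N$ and with
$\ell=-\sum_{l=1}^j2\mu/[(n+l)^2+\mu^2]$, respectively. For $n\ge0$ and $\mu>0$,
$\ell$ is a decreasing and strictly convex function of $N$. Since
$\partial_\mu\Lambda=i\Lambda'$, it follows for $n>0$ and $\mu\ge0$ that
\begin{equation}\label{signs}
\Re\Lambda_n'>0,\qquad \Im\Lambda_n'\ge0,\qquad
\Re\,\partial_s\kappa_n>0\ge\Im\,\partial_s\kappa_n .
\end{equation}
Hence $u_n>0$ and $\Im\delta_n\ge0$. By Eq.~(\ref{id2}), $0\le\theta_{n+1}\le\theta_n$,
and the last inequality is strict if $\mu>0$. Moreover, for strictly convex $F(N)$ and
$\mu>0$,
\begin{equation}\label{convex}
s\,\frac{\partial(\av N,\av F)}{\partial(s,\mu)}
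=\frac16\,\mathrm E\bigl[\det(1,N_k,F(N_k))\,\det(1,N_k,\ell(N_k))\bigr]>0 .
\end{equation}
This is Andr\'eief's identity for three independent copies $N_k$ of $N$; the two
$3\times3$ determinants have the same sign by convexity. At $n=1$ we have
$2a=1+\av N$ and $2b_1=\mu(1+\av{1/N})$, and therefore
\begin{equation}\label{J}
J\equiv\Re\bigl(\kappa_1'\,\overline{\partial_s\kappa_1}\bigr)
=\frac{\partial(a,b_1)}{\partial(s,\mu)}\ge\frac12\,\partial_sa>0 .
\end{equation}

We now linearize Eq.~(\ref{mom}). Replace $z_n$ by $z_n(1+y_n\cos qx)$ and $h$ by
$h(1+\eta\cos qx)$. Then $y_0=0$ and
\begin{equation}\label{lin}
\dot y_n=-n\bigl[\kappa_n(y_n-y_{n-1}-\eta)+c_n(y_{n+1}-y_n+\bar\eta)\bigr],\qquad
\eta=gy_1,\qquad g=\frac1{1+q^2}.
\end{equation}
This is a diffusion equation on the circle with a perturbation of rank two, so its
spectrum is discrete and its eigenfunctions are smooth. Regard $\eta$ for the moment
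as an external input. If $\eta=0$, the transport terms cancel in the norm
$\sum|z_ny_n|^2/n$ (cf.~Ref.~\cite{Di}), whose time derivative is
$-2\sum n|z_ny_n|^2$. The $2\times2$ transfer matrix $M(\lambda)$ from
$(\Re\eta,\Im\eta)$ to $(\Re y_1,\Im y_1)$ is therefore analytic for $\Re\lambda\ge0$
and vanishes at infinity. The eigenvalues in that half plane are, with
multiplicity, the zeros of
\[
\chi(\lambda,g)=\det\bigl(1-gM(\lambda)\bigr).
\]
Three responses are known exactly. A constant real $\eta$ changes $h$ and gives
$y_1=\delta_0\eta$. A constant imaginary $\eta$ is a rotation and gives $y_1=\eta$.
For $\eta=it$, Eq.~(\ref{lin}) is solved by $y_n=int+\partial_\mu\ln z_n$, so that
$y_1=it-i\kappa_1'/\kappa_1$. These determine $M(0)$ and the second column of
$dM/d\lambda$ at $\lambda=0$. With Eq.~(\ref{id2}) we obtain
\begin{equation}\label{chi}
\chi(0,g)=(1-g)(1-gu_0),\qquad
\partial_\lambda\chi(0,1)=\Re\bigl[(1-\bar\delta_0)\kappa_1'/\kappa_1\bigr]=2R^2J .
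\end{equation}
The zero eigenvalue at $q=0$ is thus simple, and it continues as
$\lambda=-(1-u_0)q^2/(2R^2J)+O(q^4)$. Restoring the time unit gives Eq.~(\ref{nu}). If
$0<q^2<u_0-1=q_c^2$, then $\chi(0,g)<0$ while $\chi(+\infty,g)=1$, so there is a
positive root. This proves (I).

We next locate the curve $u_0=1$. At fixed $\mu$, $a$ increases from $1$ to $\infty$
with $s$, so each level curve of $a$ is parametrized by $\mu\ge0$. By Eq.~(\ref{J}),
$db_1/d\mu\ge1/2$ along it, and $\alpha$ increases from $0$ to $\pi/2$. Now take the
weights with $n=0$. Those with $n=1$ differ from them by the factor $N/(N+1)$, and
$\Re\Lambda_0=2C_0$. Hence
\begin{equation}\label{n0}
1-R^2=\av{1/(N+1)},\qquad 2aR^2=\av N,\qquad
\frac{W_j}{W_0}=\binom{2j}{j}\prod_{l=1}^j\frac{s}{l^2+\mu^2}.
\end{equation}
Equation (\ref{convex}) gives $\partial(a,1-R^2)/\partial(s,\mu)>0$, so $u_0$
increases strictly with $\alpha$ at fixed $a$. For $\alpha\le\pi/4$,
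Eq.~(\ref{id2}) shows that $\arg(1-\delta_0)=\arg(1+\delta_1)-\theta_1-\theta_2$ lies in
$(-\pi/2,\pi/2)$, whence $u_0<1$. At the other end, let $\mu\to\infty$ with
$4s=(1-\varsigma^2)\mu^2$ and $0<\varsigma<1$. The weights increase to
$\binom{2j}j[(1-\varsigma^2)/4]^j$, and summation gives
$1-R^2\to2\varsigma/(1+\varsigma)$ and $a\to(1+\varsigma)^2/4\varsigma^2$. Both quantities are monotone
in $s$, so on a level curve $1-R^2\to a^{-1/2}$ and $u_0\to2\sqrt a-1>1$. This
establishes the existence and uniqueness of $\alpha_B$.

For small $s$, the continued fraction $\kappa_n=p_n+s/\kappa_{n+1}$ yields
\[
\frac{1-\delta_0}{2s}=\partial_s\ln\kappa_1
=\frac1{p_1p_2}\Bigl(1-\frac{s}{p_1p_2}-\frac{2s}{p_2p_3}\Bigr)+O(s^2).
\]
Near $\mu^2=2$ and $s=0$ the real part is $(2-\mu^2)/18+(1/18+5/99)s$ to first order.
It vanishes on a curve $\mu^2=2+21s/11+O(s^2)$, where $a=1+s/3+O(s^2)$ and
$\tan^2\alpha=\mu^2(1-s)+O(s^2)$. This is the first part of Eq.~(\ref{ends}).

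For the second part, note from Eq.~(\ref{n0}) that Eq.~(\ref{crit}) is equivalent to
$(\av N+2)(1-R^2)\le2$. Fix $\beta>0$ and let $L\to\infty$ with
$\mu^2=2L^3/(3\beta\ln L)$ and $4s=\mu^2+L^2$. Then
$W_j/W_0\asymp(j+1)^{-1/2}e^{\Phi_j}$, where
\[
\Phi_j=\sum_{l=1}^j\ln\frac{L^2+\mu^2}{l^2+\mu^2}
=\frac\beta2\Bigl(\frac{3j}L-\frac{j^3}{L^3}\Bigr)\ln L+o(1)
\]
uniformly for $j\le2L$. The tail beyond $2L$ is negligible because $\Phi_j$ is concave.
The total weight is thus of order $W_0L^{\beta+1/2}/\sqrt{\ln L}$, and all but a fraction
that decays as a power of $L$ lies in any fixed neighborhood of $j/L=1$. In particular
$\av N\sim L$. The terms with $j>L/\ln L$ contribute $1+o(1)$ to $L\av{1/(N+1)}$. For the
remaining terms $\Phi_j$ is bounded, so their contribution is of exact order
$L^{1/2-\beta}\sqrt{\ln L}$. For large $L$, Eq.~(\ref{crit}) therefore holds if $\beta>1/2$
and fails if $\beta<1/2$. In both cases $R\to1$, $2a\sim L$ and
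$\cos^2\alpha=a^2R^2/s\sim3\beta\ln a/4a$. Letting $\beta\to1/2$ from either side
completes the proof of (II).

We turn to (III), where $u_0\le1$ in all three cases. It suffices to show that
$\chi(i\sigma,g)\neq0$ for real $\sigma\ne0$ and $0\le g\le1$. Indeed, by
Eq.~(\ref{chi}) no root can then cross the imaginary axis as $g$ increases from $0$,
where $\chi=1$, and only the simple phase root reaches the axis at $g=1$. Suppose, then,
that Eq.~(\ref{lin}) has a nonzero solution that is sinusoidal in $t$ with frequency
$\sigma$. We shall split it into the first harmonic and a remainder, and show that the
loop by which they drive each other has gain less than one.

Write $y_1=y=X+iY$ and $\epsilon=1-g$, and put
\[
v_n=y_{n+1}-2y_n+y_{n-1},\qquad T_n=\sum_{1\le j<n}v_j=y_n-y_{n-1}-y .
\]
Like the circular cumulants of Ref.~\cite{TGKP}, the $v_n$ measure the departure from a
geometric sequence of moments. Equation (\ref{lin}) becomes
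\begin{equation}\label{lin2}
\dot y_n=-n\bigl[\Lambda_n(T_n+\epsilon y)+c_n(v_n+2gX)\bigr].
\end{equation}
Its second difference is $\dot v=\mathcal Av-F$, where for $n\ge1$
\begin{gather*}
(\mathcal Av)_n=(n-1)\kappa_{n-1}v_{n-1}-[(n+1)\Lambda_{n+1}-2nc_n]v_n
-(n+1)c_{n+1}v_{n+1}-B_nT_n,\\
B_n=2\delta_n+(n-1)(\delta_n-\delta_{n-1}),\qquad F_n=\epsilon B_ny+g(B_n-2)X .
\end{gather*}
The static equation $\mathcal Av^0=F$ can be solved explicitly. Put
\[
\Lambda_*=\frac{\kappa_1}{\kappa_1'},\qquad
c_*=\frac{(1-\delta_0)\Lambda_*}2=\frac{s\,\partial_s\kappa_1}{\kappa_1'}
=c_1\frac{1+\delta_1}{1+\Lambda_1'},\qquad U=\epsilon\Lambda_*y+2gc_*X,
\]
and define $T^0_n+\epsilon y=U\kappa_n'/\kappa_n-g(1-\delta_{n-1})X$ and
$v_n^0=T^0_{n+1}-T^0_n$. Then $T_1^0=0$. By Eq.~(\ref{id2}) and $\kappa'-c'=1$, the
bracket in Eq.~(\ref{lin2}) equals $U$ for every $n$, as required. With
$\tilde v=v-v^0$ we have
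\begin{equation}\label{loop}
\dot y+\epsilon\Lambda_*y+2gc_*X=r\equiv-c_1\tilde v_1,\qquad
\dot{\tilde v}=\mathcal A\tilde v-\dot v^0,\qquad \mathcal A\dot v^0=\dot F .
\end{equation}

We measure $v$ in the norm $\|v\|^2=\sum w_n|v_n|^2$, with
\[
w_n=n\prod_{j=2}^n\frac{C_j}{a_j}=\frac{na_{n+1}|z_{n+1}|^2}{a_2|z_2|^2}.
\]
All sums below converge, because $|z_n|$ decreases faster than exponentially and the
eigenfunctions are smooth. For time-dependent quantities, including scalars, squared
norms are averaged over a period. Suppose that
\begin{equation}\label{hyp}
-\Re(v,\mathcal Av)\ge d\,\|v\|^2\ \ \text{for all }v,\qquad |B_n|\le B,\qquad|B_n-2|\le B,
\end{equation}
with $d>0$. The last two equations in (\ref{loop}) then give
$\|\tilde v+\dot v^0/2d\|\le\|\dot v^0\|/2d$ and
$\|\dot v^0+\dot F/2d\|\le\|\dot F\|/2d$. Since $w_1=1$, it follows that
$\|\tilde v_1\|\le(3\|\dot F\|+\|\dot F_1\|)/4d^2$, and so
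\begin{equation}\label{half1}
\|r\|\le\frac{B|c_1|}{4d^2}\Bigl(3\sqrt{\textstyle\sum w_n}+1\Bigr)Z,\qquad
Z\equiv\epsilon\|\dot y\|+g\|\dot X\| .
\end{equation}
The first equation in (\ref{loop}) reads $\dot y+Ky+gc_*\bar y=r$ with
$K=\epsilon\Lambda_*+gc_*$. Multiply it by $\dot{\bar y}/K$ and average the real part. The
second and third terms are total derivatives, so that
\begin{equation}\label{half2}
Z\le\|\dot y\|\le\sec(\arg K)\,\|r\|\qquad\text{if }\Re K>0 .
\end{equation}
If the product of the two gains is below one, then $\dot y=0$. Hence $y=0$ and $\eta=0$,
which contradicts the decay of Eq.~(\ref{lin}) without input. It remains to estimate
$B$, $d$ and $\arg K$.

The tool for this is the Schwarz-Pick lemma. If $\Psi$ is analytic with positive real part
for $\Re p>0$, then for real $0<n<l$
\begin{equation}\label{SP}
|\Psi_l-\Psi_n|^2\le\frac{(l-n)^2}{nl}\,\Re\Psi_n\,\Re\Psi_l,\qquad
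\frac nl\le\frac{\Re\Psi_l}{\Re\Psi_n}\le\frac ln .
\end{equation}
By Eq.~(\ref{signs}) and complex conjugation, this applies to $\Lambda'(p)$ and to
$\Lambda(p+1)-\Lambda(p)$. Thus, for $n\ge1$,
\begin{equation}\label{iota}
\iota_n\equiv|\delta_{n+1}-\delta_n|\le\sqrt{\frac{u_nu_{n+1}}{n(n+1)}}
\le\frac{\min(u_n,u_{n+1})}n,\qquad \frac n{n+1}\le\frac{u_{n+1}}{u_n}\le\frac{n+1}n .
\end{equation}
Also $|\Lambda'_l-\Lambda_1'|\le(l-1)\Re\Lambda_l'$ for $1\le l\le2$. As
$\Re\Lambda'_l/l$ is nonincreasing, integration over $l$ gives
$|\Lambda_1'-\delta_1|\le u_1\int_1^2(l-1)l\,dl/\int_1^2l\,dl=5u_1/9$. Together with
Eq.~(\ref{signs}), this shows the first of
\begin{equation}\label{args}
-\theta_2-\arcsin\frac{5u_1}{9(1+u_1)}\le\arg c_*\le0,\qquad 0\le\arg\Lambda_*\le\alpha .
\end{equation}
The second holds because $0\le\arg\kappa_1'<\pi/2$ and, by Eq.~(\ref{n0}),
$\Im(\kappa_1'/\kappa_1)=\partial_\mu\ln R\le0$. We shall also use the following consequence
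of $b_n\le b_{n+1}$:
\begin{equation}\label{imL}
\Im\Lambda_n=b_n-C_n\tan\theta_{n+1}\le\bigl[n+(1+u_n)/2\bigr]\tan\theta_{n+1}\qquad(n\ge1).
\end{equation}

The weights $w_n$ are chosen so that the large off-diagonal elements of $\mathcal A$
nearly cancel in $\Re(v,\mathcal Av)$. What remains of them is
$\sum nw_{n+1}\Re(\rho_nv_n\bar v_{n+1})$, where
$\rho_n=\kappa_n-a_{n+1}(1+i\tan\theta_{n+2})$. Since
$a_n\tan\theta_{n+2}\le b_n\le b_{n+2}$,
\begin{equation}\label{rho}
|\Re\rho_n|=\tfrac12(1+u_n),\qquad
|\Im\rho_n|\le\tfrac12\bigl[1+\max(u_n,u_{n+1})\bigr]\tan\theta_{n+2}.
\end{equation}
For the terms with $T_n$ we use
$B|v_n||v_j|\le(B^2/4\vartheta)|v_n|^2+\vartheta|v_j|^2$, with any $\vartheta>0$. The result is
$-\Re(v,\mathcal Av)\ge\sum d_nw_n|v_n|^2$, where
\begin{equation}\label{dn}
d_n=2C_{n+1}+n^2+n+1+nu_n-\frac{P_n|\rho_n|+(n-1)|\rho_{n-1}|}2
-\frac{B^2(n-1)}{4\vartheta}-\vartheta\sum_{j>n}\frac{w_j}{w_n}
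\end{equation}
and $P_n=(n+1)C_{n+1}/a_{n+1}\le\min(n+1,C_{n+1})$. The last sum is controlled by the
telescoping identity
\[
\frac{a_jw_j}j-\frac{a_{j+1}w_{j+1}}{j+1}=w_j\Bigl(1+\frac{1-u_j}{2j}\Bigr).
\]
If $u_j\le1$ for all $j\ge1$, it gives
\begin{equation}\label{tail}
\sum_{j>n}w_j\le w_nC_{n+1}/n .
\end{equation}
If only $u_j\le j$, the same holds with a factor $2$ on the right.

Cases (a) and (b) can be treated together, because $\theta_2\le\pi/4$ in both. In case
(a) this is clear. In case (b), write $\kappa_2-\kappa_1=\Delta_r+i\Delta_i$. The
Schwarz-Pick lemma for $c$ on $\Re p>-1$ gives $|c_1-c_2|\le C_1/2\le1/6$, so
$\Delta_r\ge5/6$ and $0\le\Delta_i\le1/6$. The condition $u_0\le1$ says
$\Re(1/\kappa_1)\ge\Re(1/\kappa_2)$, which rearranges to
\[
a_2\tan\theta_2\,(\Delta_r\tan\theta_2-2\Delta_i)+\Delta_i^2\le a\Delta_r .
\]
If $\tan\theta_2>1$, this implies $(\Delta_r-\Delta_i)^2<2a\Delta_i\le4/9$, which is
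impossible.

Assume therefore that $\theta_2\le\pi/4$. We first show that one may take $B=3$. For
$n\ge1$, Eq.~(\ref{id2}) shows that $(1-\delta_n)/(1+\delta_{n+1})$ has its argument in
$[-\pi/2,0]$. Hence $u_n\le1$ and $\Re[(1-\delta_n)(1+\bar\delta_{n+1})]\ge0$. With
$E=|1-\delta_n|$, $u=u_n$ and $\iota=\iota_n$, the latter inequality gives
\begin{equation}\label{E}
|\delta_n|^2\le1+E\iota,\qquad E^2\le2(1-u)+E\iota .
\end{equation}
As $\iota\le u/n$, the second inequality implies $E\le\sqrt2$, and for $n\ge2$ it implies
$2E+u\le3$. Since $|B_1-2|=2E$, and $|B_n-2|\le2E+u$ by Eq.~(\ref{iota}), we have
$|B_n-2|\le3$. Also $|B_1|\le2+E\iota\le3$, because $\iota_1^2\le1/2$. For $n\ge2$ we use
$(n-1)\iota_{n-1}\le\sqrt{u(1-1/n)}\le(u+1-1/n)/2$ to get
\[
|B_n|-3+\frac1{2n}\le E\iota-\frac{1-u}2\le\frac{5E\iota-E^2}4\le\frac{25\iota^2}{16}
\le\frac{25u}{16n(n+1)} .
\]
This proves $|B_n|\le3$ unless $n=2$ and $u>24/25$. In that case $\iota<0.41$ and
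Eq.~(\ref{E}) gives $E<0.6$, so $E\iota<1/4$ and the conclusion is the same.

Next we show that one may take
\begin{equation}\label{gap}
d=1.4\,C_2+2.18 .
\end{equation}
Choose $\vartheta=0.6$ in Eq.~(\ref{dn}) and use Eq.~(\ref{tail}). By
Eqs.~(\ref{iota}) and (\ref{rho}),
$|\rho_1|\le\min(\sqrt2,\,0.71+1.12u_1)\le0.8+u_1$, whence $d_1\ge1.4C_2+2.2$. For $n\ge2$
the same equations bound the term containing $\rho$ by
\[
0.36(P_n+n-1)+0.36(2n+2+1/n)u_n\le0.36(P_n+n-1)+(n+0.7)u_n .
\]
Furthermore $C_{n+1}\ge C_2-(n-1)/2+u_n/2$ by Eq.~(\ref{id1}). Therefore
\[
d_n\ge1.4C_2+n^2+n+1-4.81(n-1)+\bigl[0.6(1-1/n)C_{n+1}-0.36P_n\bigr].
\]
For $n\ge3$ the square bracket is nonnegative, and $d_n\ge1.4C_2+3.38$. For $n=2$ it
equals $0.3C_3-1.08C_3/(3+C_3)\ge-0.01$. This proves Eq.~(\ref{gap}).

Now $|c_1|\le\sqrt2\,C_1$ and $3\sqrt{\sum w_n}+1\le3\sqrt{1+C_2}+1\le C_2+17/4$. Also
$C_2\le C_1\le C_2+1/2$, and
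\[
d^2-1.56\,(C_2+1/2)(C_2+17/4)=0.4C_2^2-1.306C_2+1.4374>0 .
\]
Equation (\ref{half1}) thus yields
\begin{equation}\label{gain}
\|r\|\le0.68\,Z,\qquad\text{and}\qquad \|r\|\le0.35\,Z\ \text{ if }C_1\le1/3 .
\end{equation}
By Eq.~(\ref{args}), $\sec(\arg c_*)\le\sec[\pi/4+\arcsin(5/18)]<2.08$. In case (b),
$C_1\le1/3$ and $\tan\alpha\le b_2/a\le a_2/a\le2$, so Eq.~(\ref{half2}) gives
$Z\le\sqrt5\,\|r\|$. Since $0.35\sqrt5<1$, case (b) is proved.

Case (a) needs a sharper bound on $Z$. Solving the first equation in (\ref{loop}) for
$X$, we obtain
\[
\|\dot X\|^2\le\frac{\sigma^2(\sigma^2+\epsilon^2|\Lambda_*|^2)}
{(\Delta-\sigma^2)^2+4\sigma^2(\Re K)^2}\,\|r\|^2,\qquad
\Delta=\epsilon^2|\Lambda_*|^2+2\epsilon g\,\Re(\Lambda_*\bar c_*).
\]
By Eq.~(\ref{args}), both $\epsilon^2|\Lambda_*|^2$ and $\Delta$ are at most $2(\Re K)^2$.
Put $\sigma^2=2(\Re K)^2\zeta$. The fraction is then at most $1$ for $\zeta\le1$, and at
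most $(\zeta^2+\zeta)/(\zeta^2+1)<1.21$ for $\zeta\ge1$. Hence
$Z\le[1.1g+\epsilon\sec(\arg K)]\,\|r\|$. If $\arg K\ge0$, the square bracket is at
most $\sqrt2$. If $\arg K<0$, we use $K=\Lambda_*[\epsilon+g(1-\delta_0)/2]$. Here
$u_0\le1$, and $\Im\delta_0\le\Im\Lambda_1\le2$ by Eqs.~(\ref{prob}) and (\ref{imL}). It
follows that
\[
\epsilon\sec(\arg K)\le\min\bigl(\sqrt{\epsilon^2+g^2},\ 2.08\,\epsilon\bigr).
\]
Using the first bound for $g\le0.65$ and the second for $g\ge0.65$, we find
$Z\le1.46\|r\|$. Since $0.68\times1.46<1$, case (a) is proved.

In case (c) we fix $\tau=\sec\alpha$ and let $a\to\infty$; the implied constants depend
only on $\alpha$. We have $|c_n|\le\tau C_n\le\tau\Re\Lambda_n/2$ and
$|p_n|\le|\kappa_n|+|c_n|\le\tau\Re\Lambda_n$. Equation (\ref{id2}) can be written as
$\kappa_{n+1}\delta_n+c_{n+1}\delta_{n+1}=p_{n+1}$, so Eq.~(\ref{iota}) gives
\[
|\delta_n-p_{n+1}/\Lambda_{n+1}|\le\tau u_n/2n .
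\]
For $n\ge\tau$ this implies $|\delta_n|\le2\tau$ and $u_n\le2\Re(p_{n+1}/\Lambda_{n+1})$.
By Eqs.~(\ref{iota}) and (\ref{rho}), $\delta_n$, $B_n$ and $\rho_n$ are then $O(1)$
uniformly in $n\ge1$. For fixed $n$, $\Im\Lambda_n=O(1)$ by Eq.~(\ref{imL}), while
$\Re\Lambda_n\ge2a-1$. Thus $\Re(p_n/\Lambda_n)=O(1/a)$, and Eq.~(\ref{iota}) gives
$u_1=O(1/a)$ and, for large $a$, $u_j\le j$. With $\vartheta=1/4$ in Eq.~(\ref{dn}),
\[
d_n\ge\tfrac32C_{n+1}+n^2-O(n)\ge\tfrac32a-O(1).
\]
Since $|c_1|$ and $\sum w_n$ are $O(a)$, the gain in Eq.~(\ref{half1}) is $O(a^{-1/2})$.
The gain in Eq.~(\ref{half2}) stays bounded by Eq.~(\ref{args}). This completes the
proof of (III).

Finally we consider the plane waves, whose moments are $z_ne^{inkx}$. They satisfy the
equations of the uniform oscillation with $\kappa_1=e^{i\alpha}/[2D(1+k^2)]$, and so exist
when $D(1+k^2)<D_c$. Let the real and imaginary parts of the relative perturbations
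vary as $e^{iqx}$. The relation $\eta=gy_1$ is then replaced by $\eta=Q^{-1}y_1$, with
the positive Hermitian matrix
\[
Q=1+\frac1{1+k^2}\begin{pmatrix}q^2&2ikq\\-2ikq&q^2\end{pmatrix},
\]
and the characteristic function is $\det(1-Q^{-1}M)$. As $k\to0$ it tends to $\chi$,
uniformly in $q$ and in $\Re\lambda\ge0$. A root with positive real part therefore
persists. If instead the uniform oscillation is stable, only the phase root at small $q$ can
approach the imaginary axis. That root is analytic in $(q,k)$, vanishes at $q=0$, and is
conjugated under $q\to-q$. Its real part, in the original time unit, is thus
$-q^2[\nu+O(|k|+|q|)]$, which is negative when $\nu>0$.

For $\alpha=0$ we have $\mu=0$, and an oscillator in the field $h$ obeys detailed balance.
Expansion in the eigenfunctions of its self-adjoint generator shows that $M$ is
diagonal, each element having the form $\sum_j\beta_j/(\lambda+\lambda_j)$ with
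$\beta_j\ge0$ and $\lambda_j>0$. For $\Re\lambda\ge0$ and $\lambda\ne0$, the Hermitian
part of $Q-M(\lambda)$ therefore strictly exceeds $Q-M(0)$. The latter matrix has
positive trace, since $u_0<1$, and
\[
\det\bigl(Q-M(0)\bigr)=\frac{q^2\,[(1-u_0)(1+k^2)-4k^2+q^2]}{(1+k^2)^2}.
\]
The wave is thus stable if $(1-u_0)(1+k^2)\ge4k^2$. Otherwise, for small $q$, the lowest
eigenvalue of $Q-M(\lambda)$ changes sign at some $\lambda>0$, and the wave is unstable.
Inserting Eq.~(\ref{u0}) with $a=D_c/[D(1+k^2)]$ gives Eq.~(\ref{eck}), and (IV) is
proved.

Note that the condition $\tan^2\alpha<2$ of Ref.~\cite{SK} is recovered from
Eq.~(\ref{ends}) as $D\to D_c$, but that the first correction is negative. This condition
therefore does not guarantee stability below onset. When $\tan^2\alpha$ is slightly less
than $2$, statements (I)--(III) show that the uniform oscillation is stable near $D_c$,
unstable at some lower noise strengths, and stable again for weak noise. As
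$\alpha\to\pi/2$, the boundary of the noise-induced instability lies at
$D\sim2\cos^3\alpha/(3\ln\sec\alpha)$. By the correspondence pointed out in
Ref.~\cite{KNAKK}, Eq.~(\ref{crit}) also decides whether two weakly coupled groups of
such oscillators, with equal internal and external phase lags, lock in phase or in
antiphase.

Note also the limits of what has been proved. For $\alpha>\pi/4$ and
$D_0(\alpha)\le D<3D_c/4$, Eq.~(\ref{crit}) is necessary for stability and determines the
sign of the phase diffusion, but a separate oscillatory instability has not been
excluded there. All stability statements are linear, and we have not addressed the
turbulent states that develop when Eq.~(\ref{crit}) fails.

\end{document}
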